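\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\bracket}[1]{\left( #1 \right)}

\title{Length of nonsimple closed geodesics and packing of hyperbolic disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show by one area comparison that a primitive closed geodesic of length $L$ on a complete orientable hyperbolic surface has fewer than $3e^{L/2}$ self-intersections. This gives a short proof of the theorem of Shen and Wang that the least length of a closed geodesic with $k$ self-intersections is asymptotic to $2\log k$.
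\end{abstract}

\section{Introduction}

A closed geodesic on a hyperbolic surface cannot be short if it crosses itself. A universal lower bound for its length is due to Hempel \cite{Hempel}, and the sharp one, $2\cosh^{-1}(3)$, to Yamada \cite{Yamada}. Basmajian proved in \cite{Bas93} that the length tends to infinity with the number of self-intersections, uniformly in the surface. The case of pairs of pants was studied by Baribaud \cite{Baribaud}.

All surfaces in this paper are complete and orientable. Let $\Gamma$ be a closed geodesic of length $L$ on a hyperbolic surface $\Sigma$, with unit speed parametrization $f:\bbr/L\bbz\to\Sigma$. A \emph{crossing} of $\Gamma$ is an unordered pair $\set{s,t}$ of distinct points of $\bbr/L\bbz$ with $f(s)=f(t)$. Thus a point visited $n$ times accounts for $\binom n2$ crossings. The number of crossings is the \emph{self-intersection number}, and $\Gamma$ is a \emph{$k$-geodesic} if this number is the positive integer $k$.

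Write $M_k$ for the infimum of the lengths of $k$-geodesics, taken over all hyperbolic surfaces of finite area. In \cite[Corollary 1.4]{Bas13}, Basmajian obtained
$$\tfrac12\log\tfrac k2\leqslant M_k\leqslant 2\cosh^{-1}(2k+1).$$
Shen and Wang then found the growth rate.

\begin{thm}[Shen--Wang, \cite{SW}]\label{thm:main}
$\displaystyle\lim_{k\to\infty}\frac{M_k}{2\log k}=1$.
\end{thm}

The exact value $M_k=2\cosh^{-1}(2k+1)$ was later established by Basmajian, Parlier and Vo \cite{BPV} for $k\geqslant10^{13350}$, and by Shen for $k>1750$ \cite{Shen1} and for $k=2$ \cite{Shen2}. The three papers \cite{SW,BPV,Shen1} all divide the surface into thick and thin parts. They count crossings in the thick part by cutting the geodesic into short segments, and in the thin part by analyzing the different kinds of arcs in collars and cusps.

The purpose of this paper is to prove Theorem \ref{thm:main} without decomposing either the surface or the geodesic. We do not recover the exact value of $M_k$. The upper bound comes from Basmajian's examples, called corkscrew geodesics in \cite{BPV}, which we verify in \S\ref{sec:pants} for completeness.

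\begin{thm}[Basmajian, \cite{Bas13}]\label{thm:upper}
For every $k\geqslant1$, the ideal pair of pants contains a $k$-geodesic of length $2\cosh^{-1}(2k+1)$.
\end{thm}

The lower bound comes from the following estimate, which improves the bound $9L^2e^{L/2}$ of \cite[Theorem 1.3]{SW}. The surface need not have finite area or finite type.

\begin{thm}\label{thm:count}
If a $k$-geodesic on a hyperbolic surface has length $L$, then $k<3e^{L/2}$.
\end{thm}

Since $\cosh^{-1}(u)<\log(2u)$, the two theorems give the next corollary, and Theorem \ref{thm:main} follows on dividing by $2\log k$.

\begin{cor}\label{cor:bounds}
For every $k\geqslant 1$, we have $2\log(k/3)\leqslant M_k<2\log(4k+2)$.
\end{cor}

The same bounds follow if $M_k$ is defined using primitive geodesics with at least $k$ crossings.

Theorem \ref{thm:count} rests on one observation (Proposition \ref{prop:disk}): every point of a $k$-geodesic of length $L$ has $k$ lifts in a single disk of radius $L/2$ in the hyperbolic plane. We apply it to a point whose lifts are well separated, and compare areas. The other ingredients are familiar. The earlier proofs also exploit that a nonsimple closed geodesic cannot stay in a collar or a cusp, and comparing areas is the usual way to bound the number of orbit points in a disk (see for instance \cite[\S6.6]{Buser}). We have not found Proposition \ref{prop:disk} in the literature.

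\section{Thick points on nonsimple geodesics}\label{sec:thick}

Write $\Sigma=\bbh^2/G$, where $G\subset\mathrm{PSL}_2(\bbr)$ is discrete and torsion-free, and let $p:\bbh^2\to\Sigma$ be the projection. Let $\Gamma$ be a $k$-geodesic of length $L$, and regard its parametrization $f$ as an $L$-periodic map on $\bbr$. Every crossing $\set{s,t}$ is transverse. Indeed, a tangency would give $f(s+u)=f(t\pm u)$ for all $u$, and so infinitely many crossings.

Put $r=\sinh^{-1}(1)$. We use the classical Margulis lemma in the following form.

\begin{lemma}[{\cite[Theorem 8.3.1]{Beardon}}]\label{lemma:margulis}
If two nontrivial elements of $G$ both move a point $z\in\bbh^2$ by less than $2r$, then they have the same fixed points on $\partial\bbh^2$.
\end{lemma}

(The cited theorem says that $\sinh\bracket{\frac12d(z,gz)}\sinh\bracket{\frac12d(z,hz)}\geqslant1$ whenever $g$ and $h$ generate a nonelementary group without elliptic elements. The elementary subgroups of $G$ are cyclic.)

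\begin{lemma}\label{lemma:thick}
There is a point $x\in\Gamma$ such that distinct points of $p^{-1}(x)$ are at distance at least $2r$.
\end{lemma}

\begin{proof}
Suppose not. Then each $z\in p^{-1}(\Gamma)$ is moved less than $2r$ by some nontrivial $g\in G$. Let $\Phi(z)\subset\partial\bbh^2$ be the fixed set of $g$, which consists of one or two points. By Lemma \ref{lemma:margulis}, it does not depend on the choice of $g$. Hence $\Phi(hz)=h\Phi(z)$ for $h\in G$. Also $\Phi$ is locally constant, because the same $g$ serves for all points near $z$.

Let $A$ be a line lifting $\Gamma$. Then $\Phi$ is constant on $A$. Its value is a finite set invariant under the deck translation along $A$, so it consists of endpoints of $A$. Since $\Gamma$ has a crossing, two such lines meet transversely at some point $z$. They have no common endpoint, so $\Phi(z)$ is empty, a contradiction.
\end{proof}

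\section{Count of self-intersections}\label{sec:count}

\begin{prop}\label{prop:disk}
For every $x\in\Gamma$, some closed disk of radius $L/2$ in $\bbh^2$ contains at least $k$ points of $p^{-1}(x)$.
\end{prop}

\begin{proof}
Choose the parametrization so that $f(0)=x$. For $z\in p^{-1}(x)$, let $f_z:\bbr\to\bbh^2$ be the lift of $f$ with $f_z(0)=z$. Fix one lift $\widetilde f$ of $f$. The center of the disk will be $o=\widetilde f(L/2)$, as in Figure \ref{fig:disk}.

Label each crossing $\set{s,t}$ so that, on the circle $\bbr/L\bbz$, the point $t$ is at least as close to $0$ as $s$ is. For representatives with $0\leqslant s<L$ and $\abs t\leqslant L/2$, this means
$$\abs{t}\leqslant\min\set{s,L-s}=\frac L2-\abs{s-\frac L2}.$$
Since $f(t)=f(s)$, there is a point $z\in p^{-1}(x)$ with $f_z(t)=\widetilde f(s)$. It satisfies
$$d(z,o)\leqslant d\big(f_z(0),f_z(t)\big)+d\big(\widetilde f(s),\widetilde f(L/2)\big)=\abs t+\abs{s-\frac L2}\leqslant\frac L2.$$
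The parametrized lines $f_z$ and $\widetilde f$ are transverse, so they meet only once. Hence $z$ determines both $s$ and $t$, and the $k$ crossings give $k$ different points $z$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\draw[fill=cyan!10] (0,0) circle (2.2);
\draw (-3.4,0) -- (3.4,0);
\draw (-0.8,0) ++(250:2.4) -- ++(70:5.2) node[right] {$f_z$};
\path (-0.8,0) ++(70:1.2) coordinate (z);
\draw[very thick, red] (0,0) -- (-0.8,0) -- (z);
\fill (0,0) circle (1.5pt) node[below] {$o$};
\fill (-0.8,0) circle (1.5pt) node[above left] {$\widetilde f(s)$};
\fill (z) circle (1.5pt) node[right] {$z$};
\fill (-2.2,0) circle (1.5pt) node[below left] {$\widetilde f(0)$};
\fill (2.2,0) circle (1.5pt) node[below right] {$\widetilde f(L)$};
\node at (-0.3,0.5) {$|t|$};
\end{tikzpicture}
\caption{\label{fig:disk} The broken path from $o$ to $z$ has length at most $L/2$.}
\end{figure}

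\begin{proof}[Proof of Theorem \ref{thm:count}]
Apply Proposition \ref{prop:disk} to the point $x$ of Lemma \ref{lemma:thick}. The open disks of radius $r$ about the $k$ lifts are disjoint, and they lie in one disk of radius $L/2+r$. A disk of radius $R$ has area $2\pi(\cosh R-1)<\pi e^R$, so
$$2\pi k(\cosh r-1)<\pi e^{r}e^{L/2}.$$
As $\cosh r=\sqrt2$ and $e^r=1+\sqrt2$, this reads $k<\bracket{\frac32+\sqrt2}e^{L/2}<3e^{L/2}$.
\end{proof}

\begin{remark}
Any universal $r>0$ in Lemma \ref{lemma:thick} is enough for Theorem \ref{thm:main}. For $r=\sinh^{-1}(1/10)$, even the citation of Lemma \ref{lemma:margulis} can be avoided, by Zassenhaus's commutator argument. Define $\Phi(z)$ using only the nontrivial elements that move $z$ least. By discreteness, a minimizer at a point close enough to $z$ is a minimizer at $z$. So the proof of Lemma \ref{lemma:thick} goes through once any two minimizers $g,h$ at $z$ are known to commute, for then they have the same fixed points.

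Take $z=0$ in the disk model. An element of $G$ is given by a matrix $\left(\begin{smallmatrix}a&b\\ \bar b&\bar a\end{smallmatrix}\right)$ with $\abs a^2-\abs b^2=1$. It has operator norm $\abs a+\abs b$, and it moves $0$ by $2\sinh^{-1}\abs b$. It is not elliptic, so $\abs{\operatorname{Re}a}\geqslant1$ and therefore $\abs{\operatorname{Im}a}\leqslant\abs b$. Let $\beta<1/10$ be the common value of $\abs b$ for $g$ and $h$. Each of them is within $2\beta$ of a scalar matrix, whence
$$\|ghg^{-1}h^{-1}-I\|\leqslant\|gh-hg\|\,\|g^{-1}\|\,\|h^{-1}\|\leqslant8\beta^2\big(\beta+\sqrt{1+\beta^2}\big)^2<\beta.$$
The commutator thus moves $0$ less than $g$ does, so it is trivial.
\end{remark}

\section{Geodesics on the ideal pair of pants}\label{sec:pants}

We work in the upper half-plane. The ideal pair of pants is $\bbh^2/G$, where $G\subset\mathrm{PSL}_2(\bbz)$ consists of the matrices congruent to the identity modulo $2$. The ideal quadrilateral $Q$ with vertices $-1,0,1,\infty$ is a fundamental domain. For $n\in\bbz$, let $C_n$ be the geodesic from $n$ to $n+1$, and let $F$ be the open region above all the $C_n$. Its closure $\overline F$ in $\bbh^2$ is the union of the tiles $Q+2j$, $j\in\bbz$. An element of $G$ that is not a translation $z\mapsto z+2j$ sends these tiles to other tiles, which miss $F$. Hence
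\begin{equation}\label{eqn:tiles}
p(z)=p(w)\iff w-z\in2\bbz\qquad\text{for } z\in F,\ w\in\overline F.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The element
$$g=\begin{pmatrix}2k+1&2k(k+1)\\2&2k+1\end{pmatrix}\in G$$
has translation length $2\cosh^{-1}(2k+1)$. Its axis $A$ is the semicircle $\abs z=\rho$, where $\rho=\sqrt{k(k+1)}$. Since $k<\rho<k+1$, the axis meets $C_{-k-1}$ and $C_k$ and no other $C_n$. Moreover $g(-k)=k$ and $g(-k-1)=k+1$, so $g(C_{-k-1})=C_k$. Thus $g$ takes one endpoint of the segment $A\cap\overline F$ to the other, and this segment projects to a closed geodesic of length $2\cosh^{-1}(2k+1)$.

By \eqref{eqn:tiles}, the crossings of this geodesic correspond to the pairs of distinct points of $A\cap F$ that differ by an even integer. Two points of $A$ at the same height are symmetric about the imaginary axis, so the only candidates are
$$\pm j+i\sqrt{\rho^2-j^2},\qquad j=1,\dots,k.$$
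These points all lie in $F$, because their real parts are integers. Hence there are exactly $k$ crossings.
\end{proof}

\end{document}
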